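\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Li}{Li}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1:}]}{\qed\end{trivlist}}

\title{A proof of the asymptotic form of Nahm's conjecture for pairs of Dynkin diagrams}
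\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every pair of Dynkin diagrams of type $A$, $D$, $E$ or $T$ gives a $q$-series of Rogers-Ramanujan type, which is conjectured to be modular. For all pairs except those made of two tadpoles, we prove that this series has the asymptotics of a modular function at every root of unity, with an exponentially small error. We deduce a Hardy-Ramanujan-Rademacher formula for its coefficients. The proof uses a periodic system of non-commutative $q$-difference equations.
\end{abstract}

\section{Introduction}
Write $(q)_n=(1-q)\cdots(1-q^n)$. The partitions whose parts differ by at least $2$ have generating function $\sum_n q^{n^2}/(q)_n$, and the first Rogers-Ramanujan identity evaluates this sum.

\begin{theorem}
\label{rr}
We have
\[
\sum_{n\geq0}\frac{q^{n^2}}{(q)_n}=\prod_{k\geq0}\frac{1}{(1-q^{5k+1})(1-q^{5k+4})}.
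\]
\end{theorem}

Beginning with the work of Lepowsky and Wilson~\cite{LW}, Lie theory has produced many identities of this kind. Dousse~\cite{Dousse} proved one of them, due to Siladi\'c~\cite{Siladic}, by finding a symmetry of a system of $q$-difference equations, and asked which other series of Lie-theoretic origin could be treated by such methods. Progress is usually made one family at a time, a recent example being the Kanade-Russell identities modulo $9$~\cite{Mizuno26,Xia}.

The product in Theorem~\ref{rr} shows that $q^{-1/60}$ times the sum is a modular function. This property still makes sense when no product is available, and Nahm's problem~\cite{Nahm,Zagier} is to decide which sums of Rogers-Ramanujan type have it. Its best known family of candidates is the following.

Let $\Delta$ and $\Delta'$ be diagrams of type $A_n$, $D_n$, $E_6$, $E_7$, $E_8$ or $T_n$, with Cartan matrices $C(\Delta)$, $C(\Delta')$ and Coxeter numbers $h$, $h'$. The tadpole $T_n$ is a path with $n$ vertices and a loop at one end. Its Cartan matrix is that of $A_n$ with the last diagonal entry replaced by $1$, and its Coxeter number is $2n+1$. Let $r$ be the product of the two ranks, and put
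\[
C=C(\Delta)\otimes 1,\qquad C'=1\otimes C(\Delta'),\qquad A=CC'^{-1},\qquad c=\frac{rh}{h+h'}.
\]
The matrix $A$ is symmetric and positive definite. For $\operatorname{Im}\tau>0$ we write $q^\lambda=e^{2\pi i\lambda\tau}$. For a function $\chi$ on the finite group $\Z^r/C'\Z^r$, we define
\[
f_\chi(\tau)=\sum_{n\in\N^r}\chi(n)\,\frac{q^{n^TAn/2}}{(q)_{n_1}\cdots(q)_{n_r}},
\qquad F_\chi(\tau)=q^{-c/24}f_\chi(\tau).
\]
The choice $\chi=1$ gives the usual Nahm sum.

\begin{conjecture}
\label{conj}
For every pair $(\Delta,\Delta')$, the series $F_1$ is a modular function.
\end{conjecture}

This conjecture comes from conformal field theory, see~\cite{KKMM,Nahm,Lee}. Mizuno~\cite{Mizuno21} has extended it to periodic cluster transformations. The pair $(A_1,T_1)$ gives Theorem~\ref{rr}, and $(A_1,T_n)$ gives the Andrews-Gordon identities~\cite{Andrews}. The pairs $(\Delta,A_n)$ with $\Delta$ of type $ADE$ give parafermionic characters~\cite{BKP}. Other cases are studied in~\cite{FS,WP,WZ}. These results identify the sum with a known character or product. For pairs such as $(D_m,D_n)$ or $(E_8,E_8)$, we know of no general formula to aim for.

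The evidence which covers all pairs concerns the leading exponential. Nahm's equations
\begin{equation}
\label{nahm}
1-Q_i=\prod_j Q_j^{A_{ij}}\qquad(1\leq i\leq r)
\end{equation}
have a unique solution $Q\in(0,1)^r$, see~\cite{VZ}. Let $L(x)=\Li_2(x)+\frac12\log x\log(1-x)$ be the Rogers dilogarithm. Nakanishi~\cite{Nakanishi} proved that
\begin{equation}
\label{dilog}
\sum_i L(1-Q_i)=\frac{\pi^2c}{6}
\end{equation}
(tadpoles follow by folding $A_{2n}$). Lee~\cite{Lee} proved that the solutions of~\eqref{nahm} give torsion elements of the Bloch group. For the solution $Q$, this is necessary for modularity~\cite{CGZ}.

Modularity requires much more. As $q=e^{-\eps}$ tends to $1$, every Nahm sum has an expansion $\kappa e^{\Lambda/\eps}(1+a_1\eps+a_2\eps^2+\cdots)$, and there are similar expansions at other roots of unity~\cite{Zagier,VZ,GZ}. If the sum is modular up to a power of $q$, then $a_k=a_1^k/k!$ for all $k$. The first few of these infinitely many conditions form the test by which modular Nahm sums are detected in practice~\cite{Zagier}. We prove all of them, at all roots of unity.

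\begin{theorem}
\label{main}
Assume that $\Delta$ and $\Delta'$ are not both tadpoles. Let $\chi$ be a function on $\Z^r/C'\Z^r$, and let $\alpha$ be a rational number with denominator $m$. Then there are constants $\kappa\in\C$ and $b>0$ such that, as $\eps\to0^+$,
\[
F_\chi\Big(\alpha+\frac{i\eps}{2\pi}\Big)=\exp\Big(\frac{\pi^2c}{6m^2\eps}\Big)\Big(\kappa+O\big(e^{-b/\eps}\big)\Big).
\]
For $\alpha=0$, the constant $\kappa$ is the mean value of $\chi$ multiplied by
\[
\kappa_0=\det\big(\diag(Q)+A\diag(1-Q)\big)^{-1/2}.
\]
\end{theorem}

This is the behaviour of a modular function whose expansion at the cusp $\alpha$ is a multiple (possibly zero) of $q^{-c/24}$ plus higher powers of $q$. In particular $q^{-c/24}$ is the only power of $q$ which can make $f_1$ modular. Theorem~\ref{main} does not prove Conjecture~\ref{conj}, because it does not identify the exponentially small terms. To our knowledge, it is the first general result on these sums which goes to all orders.

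The theorem has a consequence for partitions. For a coset $\nu\in\Z^r/C'\Z^r$, let $p_\nu(k)$ denote the number of tuples $(n;\lambda^{1},\dots,\lambda^{r})$ such that $n\in\nu\cap\N^r$, each $\lambda^{i}$ is a partition with at most $n_i$ parts, and $n^TAn/2+\sum_i|\lambda^{i}|=k$. For $(A_1,T_1)$, this is the number of partitions of $k$ with differences at least $2$. We shall see that the possible values of $k$ lie in a single class modulo $1$.

\begin{corollary}
\label{coeff}
Assume that $\Delta$ and $\Delta'$ are not both tadpoles. Put $\Lambda_1=\pi^2c/6$ and $k'=k-c/24$, and let $I_1$ be the modified Bessel function. There is $b>0$ such that, as $k\to\infty$ in its class modulo $1$,
\[
p_\nu(k)=\frac{\kappa_0}{\det C'}\sqrt{\frac{\Lambda_1}{k'}}\;I_1\big(2\sqrt{\Lambda_1k'}\big)\Big(1+O\big(e^{-b\sqrt k}\big)\Big).
\]
\end{corollary}

Our proof rests on Keller's periodicity theorem~\cite{Keller} and its quantum version~\cite{FG,KN}. The view of a Nahm sum as the trace of a sequence of mutations is due to Cecotti, Neitzke and Vafa~\cite{CNV} and to Kato and Terashima~\cite{KT}. We show that the derivative of this trace can be averaged over a period, and that the average is a constant. The constant is computed in a tropical limit, as in the proofs of dilogarithm identities by Frenkel and Szenes~\cite{FSz} and Nakanishi~\cite{Nakanishi}.

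In Section~\ref{integral} we rewrite $f_\chi$ as an integral and expand it. In Section~\ref{system} we turn the periodic system into an automorphism of finite order of an algebra of formal symbols. We combine the two in Section~\ref{proof}.

\section{Rewriting the series as an integral}
\label{integral}
If $\Delta=\Delta'=A_1$, then $f_\chi$ is a linear combination of the two products $\prod_{k\geq0}(1\pm q^{k+1/2})$, and Theorem~\ref{main} follows from the transformation law of Dedekind's eta function. We exclude this pair from the proof of the theorem. Put
\[
I=2-C,\qquad I'=2-C',\qquad K=I-I'=C'(1-A),\qquad d_i=\sum_jI'_{ij}.
\]
These matrices are symmetric and commute with each other. The entries of $I$ and $I'$ are $0$ or $1$. Their supports are disjoint, because at most one diagram has a loop. Hence $(KI')_{ii}=-d_i$, and no column of $K$ is zero.

Write $\alpha=a/m$ in lowest terms. We may assume that
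\begin{equation}
\label{parity}
a+m\text{ is odd.}
\end{equation}
Indeed, the diagonal entries of $CC'$ are even, so $e^{\pi in^TAn}$ depends only on the class of $n$ modulo $C'\Z^r$. Thus $f_\chi(\tau+1)$ is again a series of the form $f_{\chi'}(\tau)$, and we may replace $\alpha$ by $\alpha-1$ if necessary.

From now on $\tau=\alpha+i\eps/2\pi$ and $\zeta^\lambda=e^{2\pi i\alpha\lambda}$, so that $q^\lambda=\zeta^\lambda e^{-\lambda\eps}$. By~\eqref{parity},
\begin{equation}
\label{block}
\prod_{j=0}^{m-1}(1+\zeta^{j+1/2}y)=1+y^m.
\end{equation}
The letters $b$ and $B$ denote positive constants independent of $\eps$, which may change from line to line. We say that a function has the \emph{Gevrey expansion} $\sum a_k\eps^k$ if it differs from $\sum_{k<n}a_k\eps^k$ by at most $B^{n+1}n!\,\eps^n$, for all $n$ and all small $\eps>0$. Taking $n$ proportional to $1/\eps$ shows that a function with Gevrey expansion $0$ is $O(e^{-b/\eps})$.

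We shall use Euler's series and a real function $V$:
\begin{gather*}
\Psi(y)=\prod_{k\geq0}(1+q^{k+1/2}y)=\sum_{n\geq0}\frac{q^{n^2/2}y^n}{(q)_n},\\
V(x)=\frac1m\int_{-\infty}^x\log(1+e^{my})\,dy=-\frac{\Li_2(-e^{mx})}{m^2}.
\end{gather*}
Note that $0<V''<1$ on $\R$.

\begin{lemma}
\label{psi}
\begin{enumerate}
\item For $y\neq0$ and $0<\eps\leq1$, we have $|\Psi(y)|\leq B(1+|y|)^Be^{V(\log|y|)/\eps}$. If $y^m$ stays in a compact subset of $\C\setminus[0,\infty)$, the bound holds with an extra factor $e^{-b/\eps}$.
\item Let $s^m=1$. Locally uniformly in $|\operatorname{Im}x|<\pi/m$, the function $\log\Psi(se^x)-V(x)/\eps$ has a Gevrey expansion $\sum_{l\geq0}g_l(s,x)\eps^l$. For $m=1$ we have $g_0=0$.
\item As $x\to-\infty$, the functions $V$ and $g_l$ tend to $0$ exponentially, with all their derivatives. As $x\to+\infty$, the same holds for
\[
V-\frac{x^2}2-\frac{\pi^2}{6m^2},\qquad g_0',\qquad g_1+\frac1{24},\qquad g_l\quad(l\geq2).
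\]
\end{enumerate}
\end{lemma}

\begin{proof}
We group the factors of $\Psi(y)$ in blocks of $m$. Put $y_k=ye^{-\eps mk}$. By~\eqref{block}, the $k$-th block equals $1+y_k^m+O\big(\eps(|y_k|+|y_k|^m)\big)$. Its modulus is therefore at most
\[
(1+|y_k|^m)\big(1+B\eps\min(1,|y_k|)\big).
\]
The product of the second factors is at most $B(1+|y|)^B$. Comparison with an integral gives
\[
\sum_k\log(1+|y_k|^m)\leq\log(1+|y|^m)+V(\log|y|)/\eps.
\]
This proves the first bound. Under the extra assumption we have $|1+y_k^m|\leq(1-b)(1+|y_k|^m)$ for all $k\leq1/\eps$, which gives the second.

Now let $\ell_j(x)=\log(1+\zeta^{j+1/2}se^x)$ and $\beta_j=(j+\frac12)/m$ for $0\leq j<m$. By~\eqref{block}, the functions $\ell_j$ are holomorphic in the strip and their sum is $mV'$. We apply the Euler-Maclaurin formula to
\[
\log\Psi(se^x)=\sum_j\sum_{k\geq0}\ell_j\big(x-m\eps(k+\beta_j)\big).
\]
The leading term is $V(x)/\eps$, and the other coefficients are
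\[
g_l(s,x)=\frac{m^l}{(l+1)!}\sum_j\mathsf B_{l+1}(1-\beta_j)\,\ell_j^{(l)}(x),
\]
where $\mathsf B_l$ is the Bernoulli polynomial. Cauchy's inequalities give $\int_{-\infty}^x|\ell_j^{(n)}|\leq B^{n+1}n!$, so the remainder satisfies a Gevrey bound.

Finally, $\ell_j$ is exponentially small at $-\infty$, and $\ell_j'-1$ is exponentially small at $+\infty$. The last statement follows from the identities $\sum_j\mathsf B_1(1-\beta_j)=0$ and $\sum_j\mathsf B_2(1-\beta_j)=-1/(12m)$, and from the inversion formula for $\Li_2$.
\end{proof}

For $x\in\C^r$ we write $V(x)=\sum_iV(x_i)$, and $V'(x)$ denotes the vector with entries $V'(x_i)$. Define $x^0\in\R^r$ by $e^{mx_i^0}=(1-Q_i)/Q_i$, and let $P=V'(x^0)$. Then $P_i=-\frac1m\log Q_i$, and equations~\eqref{nahm} and~\eqref{dilog} become
\begin{equation}
\label{saddle}
x^0=(1-A)P,\qquad \Lambda:=V(x^0)-\tfrac12x^0\cdot P=\frac{\pi^2c}{6m^2}.
\end{equation}

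The matrix $A-1$ is indefinite in general, so we represent it by a complex Gaussian. Fix $0<\delta<1$ such that $M=A-\delta$ is positive definite. On the contour $\Gamma=\{(\xi,\eta):\xi\in\R^r,\ \eta\in\R^r+iMP\}$, put $x=\xi+i\eta$ and
\[
d\mu=\frac{(2\pi\eps)^{-r}}{\sqrt{(1-\delta)^r\det M}}\exp\Big(-\frac{\xi^T\xi}{2(1-\delta)\eps}-\frac{\eta^TM^{-1}\eta}{2\eps}\Big)\,d\xi\,d\eta.
\]
Then $\int_\Gamma e^{n\cdot x}d\mu=e^{-\eps n^T(A-1)n/2}$. The function $\chi(n)\zeta^{n^T(A-1)n/2}$ is periodic on $\Z^r$, so it has a finite Fourier expansion
\begin{equation}
\label{fourier}
\chi(n)\zeta^{n^T(A-1)n/2}=\sum_s\gamma(s)\,s_1^{n_1}\cdots s_r^{n_r},
\end{equation}
where $s$ runs over $r$-tuples of roots of unity. Integrating Euler's series term by term, which is allowed because $\delta>0$, we obtain
\begin{equation}
\label{rep}
f_\chi(\tau)=\sum_s\gamma(s)\int_\Gamma\prod_{i=1}^r\Psi(s_ie^{x_i})\,d\mu.
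\end{equation}

The phase of $e^{V(x)/\eps}d\mu$ has a critical point at $\xi=(1-\delta)P$, $\eta=iMP$. At this point $x=x^0$ and the phase equals $\Lambda$. Its Hessian along $\Gamma$ has negative definite real part, since $0<V''<1$. Let $\Gamma_0$ be a small neighbourhood of the critical point in $\Gamma$. By the analytic stationary phase theorem~\cite[Section 2]{Sjostrand}, for every function $G$ holomorphic near $x^0$, the function
\[
e^{-\Lambda/\eps}\int_{\Gamma_0}G(x)e^{V(x)/\eps}d\mu
\]
has a Gevrey expansion, which we denote by $\br G\in\C[[\eps]]$. The remainder bounds are proportional to the supremum of $|G|$ on a fixed complex neighbourhood.

The coefficient of $\eps^k$ in $\br G$ involves only the derivatives of $G$ at $x^0$ of order at most $2k$. So $\br{\cdot}$ extends to a continuous $\C[[\eps]]$-linear map on $\C[[x-x^0,\eps]]$. Since $V''(x_i^0)=1-Q_i$, the constant term of $\br1$ is $\kappa_0$.

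For $s=(s_1,\dots,s_r)$ with $s_i^m=1$ for all $i$, which we abbreviate as $s^m=1$, let
\[
D(s,x)=\exp\Big(\sum_i\sum_{l\geq0}g_l(s_i,x_i)\eps^l\Big).
\]

\begin{lemma}
\label{expansion}
The function $e^{-\Lambda/\eps}f_\chi(\tau)$ has the Gevrey expansion
\[
T(\eps)=\sum_{s^m=1}\gamma(s)\br{D(s,\cdot)}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{psi}, the modulus of each integrand in~\eqref{rep}, including the density of $\mu$, is at most $B\eps^{-r}e^{B|\xi|}e^{\Theta/\eps}$, where
\[
\Theta=V(\xi-MP)-\frac{\xi^T\xi}{2(1-\delta)}-\frac12(\operatorname{Re}\eta)^TM^{-1}\operatorname{Re}\eta+\frac12P^TMP.
\]
Since $V''<1$, the function $\Theta$ is uniformly strictly concave in $(\xi,\operatorname{Re}\eta)$. It attains its maximum $\Lambda$ at the critical point. So the complement of $\Gamma_0$ contributes $O(e^{(\Lambda-b)/\eps})$. If $s_i^m\neq1$ for some $i$, the second bound of Lemma~\ref{psi} shows that the same is true of $\Gamma_0$.

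If $s^m=1$, then $e^{-V(x)/\eps}\prod_i\Psi(s_ie^{x_i})$ has the Gevrey expansion $D(s,x)$, uniformly near $x^0$. We apply stationary phase to each of its terms. As $k!\,l!\leq(k+l)!$, the resulting expansion is again a Gevrey expansion.
\end{proof}

We need two properties of the bracket. Let $\partial$ be the gradient in $x$, and let $\cE=\eps\partial_\eps+\frac12x\cdot\partial$.

\begin{lemma}
\label{parts}
For all $G\in\C[[x-x^0,\eps]]$,
\begin{gather}
\br{xG}=(1-A)\br{V'(x)G+\eps\,\partial G},\label{sd}\\
\Big(\eps\partial_\eps-\frac\Lambda\eps\Big)\br G=\br{\cE G+G\,\cE(V/\eps)}.\label{euler}
\end{gather}
\end{lemma}

\begin{proof}
By linearity and continuity, we may assume that $G$ is a polynomial in $x$. We integrate by parts on $\Gamma_0$, where the boundary terms are exponentially small. This replaces multiplication by $\xi$ with $\eps(1-\delta)\partial$, and multiplication by $i\eta$ with $-\eps M\partial$. Their sum is $\eps(1-A)\partial$, which gives~\eqref{sd}.

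The density $\rho$ of $\mu$ satisfies $\eps\partial_\eps\rho=-\frac12\operatorname{div}\big((\xi,\eta)\rho\big)$. Differentiating under the integral sign and integrating by parts gives~\eqref{euler}.
\end{proof}

Put
\begin{equation}
\label{defH}
H(s,x)=\cE\big(V(x)/\eps+\log D(s,x)\big).
\end{equation}
By~\eqref{euler},
\begin{equation}
\label{derivative}
\Big(\eps\partial_\eps-\frac\Lambda\eps\Big)T=\sum_{s^m=1}\gamma(s)\br{H(s,\cdot)D(s,\cdot)}.
\end{equation}
So far we have hardly used the special form of $A$. The next two sections show that, for our matrices, the right-hand side of~\eqref{derivative} is an explicit multiple of $T$.

\section{Obtaining an automorphism of finite order}
\label{system}
For the moment let $q^{1/2}$ be an indeterminate. Let $\mathcal T$ be the algebra generated by $Y_i^{\pm1}$ and $Z_i^{\pm1}$ for $1\leq i\leq r$, where the $Y_i$ commute with each other, the $Z_i$ commute with each other, and $Z_iY_j=q^{-K_{ij}}Y_jZ_i$. In its skew field of fractions, put $Y_i(-1)=Z_i$ and $Y_i(0)=Y_i$, and define $Y_i(k)$ by the equations
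\begin{equation}
\label{ysystem}
Y_i(k+1)\,Y_i(k-1)=\prod_{j=1}^r\frac{\big(1+q^{1/2}Y_j(k)\big)^{I_{ij}}}{\big(1+q^{1/2}Y_j(k)^{-1}\big)^{I'_{ij}}}.
\end{equation}
For each fixed $k$, the $Y_j(k)$ commute. Let $N=2(h+h')$.

\begin{theorem}[\cite{Keller,FG,KN}]
\label{period}
We have $Y_i(k+N)=Y_i(k)$ for all $i$ and $k$.
\end{theorem}

Let us explain how this follows from the references. The $2r$ elements $Y_i(k)$ and $Y_i(k-1)^{-1}$ form a quantum $Y$-seed. Its quiver joins the two families by $I$ in one direction and by $I'$ in the other. It consists of two copies of the square product of $\Delta$ and $\Delta'$ if neither diagram is a tadpole. If one of them is $T_n$, it is one copy of the square product in which $T_n$ is replaced by $A_{2n}$.

Equation~\eqref{ysystem} is the quantum mutation at all the vertices carrying the $Y_i(k)$. Keller~\cite{Keller} proved that $N$ such steps return the classical $Y$-seed to itself. A period of a classical $Y$-seed is also a period of the corresponding quantum $Y$-seed~\cite{FG}, \cite[Section 3]{KN}.

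We now return to $q=\zeta e^{-\eps}$ and separate each variable into a root of unity and an exponential. Let $\cF$ be the algebra generated by commuting elements $u_i$ and commuting elements $v_i$, with
\[
u_i^m=v_i^m=1,\qquad v_iu_j=\zeta^{-K_{ij}}u_jv_i.
\]
The monomials $v^eu^{e'}$, for $e,e'\in(\Z/m\Z)^r$, form a basis of $\cF$.

Let $U\subset\R^r$ be the image of $K$. It is also the image of $1-A$, so $x^0\in U$. Let $\cW$ be the space $C^\infty(U\times U)[[\eps]]$ of complex-valued functions of $(x,p)$, with the Moyal product
\[
G*G'=G\,\exp\Big(\frac\eps2\sum_{i,j}K_{ij}\big(\overleftarrow{\partial}_{p_i}\overrightarrow{\partial}_{x_j}-\overleftarrow{\partial}_{x_j}\overrightarrow{\partial}_{p_i}\big)\Big)\,G'.
\]
This makes sense on $U\times U$, because only derivatives along $U$ occur. We have $[p_i,x_j]=\eps K_{ij}$. In $\cA=\cF\otimes\cW$, the elements $u_ie^{x_i}$ and $v_ie^{p_i}$ satisfy the same relations as $Y_i$ and $Z_i$.

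We build an automorphism $\varphi$ of $\cA$ in three steps. First, there is an automorphism $\psi_\cF$ of $\cF$ given by
\[
\psi_\cF(v_i)=u_i,\qquad\psi_\cF(u_i)=\zeta^{d_i/2}v_i^{-1}\prod_ju_j^{I'_{ij}}.
\]
The commutation relations are preserved because $K$ and $KI'$ are symmetric. The $m$-th power of $\psi_\cF(u_i)$ is $\zeta^{d_im^2/2}$, which equals $1$ by~\eqref{parity}.

Next, the substitution $p\mapsto x$, $x\mapsto I'x-p$ preserves the Moyal product. We follow it by conjugation by $e^{V(x)/\eps}$, that is, by the operator
\begin{equation}
\label{conjugation}
\exp\Big(\frac{V(x-\frac\eps2K\partial_p)-V(x+\frac\eps2K\partial_p)}{\eps}\Big).
\end{equation}
This operator is the substitution $p\mapsto p-KV'(x)$ composed with a series in $\eps$ of differential operators. The coefficients of the latter are polynomials in the $V^{(k)}(x_i)$ with $k\geq3$. We obtain an automorphism $\psi_\cW$ of $\cW$ such that
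\[
\psi_\cW(p)=x,\qquad\psi_\cW(x)=I'x-p+KV'(x).
\]
Modulo $\eps$, it is composition with the map
\[
\sigma(x,p)=\big(I'x-p+KV'(x),\,x\big).
\]
By~\eqref{saddle}, the point $(x^0,x^0)$ is fixed by $\sigma$.

Finally, we regard $D=D(u,x)$ as an invertible element of $\cA$, and put
\[
\psi=\psi_\cF\otimes\psi_\cW,\qquad\varphi(G)=D*\psi(G)*D^{-1}.
\]

\begin{lemma}
\label{finite}
The automorphism $\varphi^N$ fixes the elements $x_i$ and $p_i$.
\end{lemma}

\begin{proof}
Write $\hat Y_i=u_ie^{x_i}$ and $\hat Z_i=v_ie^{p_i}$. Clearly $\varphi(\hat Z_i)=\hat Y_i$. The map $\psi_\cF$ and the linear substitution send $\hat Y_i$ to $\prod_j(q^{-1/2}\hat Y_j)^{I'_{ij}}\hat Z_i^{-1}$. It remains to conjugate by $De^{V/\eps}$, which is the formal expansion of $\prod_j\Psi(\hat Y_j)$. This expansion inherits the equation $\Psi(y)=(1+q^{1/2}y)\Psi(qy)$, and $\hat Z_i^{-1}\hat Y_j=q^{K_{ij}}\hat Y_j\hat Z_i^{-1}$. So conjugation multiplies $\hat Z_i^{-1}$ on the left by
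\[
\prod_j(1+q^{1/2}\hat Y_j)^{I_{ij}}(1+q^{-1/2}\hat Y_j)^{-I'_{ij}}.
\]
Therefore the elements $\varphi^k(\hat Y_i)$ satisfy~\eqref{ysystem}. All the factors in that equation are invertible in $\cA$, by~\eqref{block}.

We must check that Theorem~\ref{period} can be specialised to $\cA$. Let $\mathcal T_\zeta$ be the algebra $\mathcal T$ at $q^{1/2}=\zeta^{1/2}$. It is a domain, and it is free of finite rank over the central subring $\mathcal Z$ generated by the $Y_i^{\pm m}$ and $Z_i^{\pm m}$. So $\mathcal D=\mathcal T_\zeta\otimes_{\mathcal Z}\operatorname{Frac}\mathcal Z$ is a division ring.

Let $\partial_{x_i}$ and $\partial_{p_i}$ act on $\mathcal D$ as the derivations which count the degrees in $Y_i$ and $Z_i$. The Moyal formula then makes $\mathcal D((\eps))$ a division ring. It contains $\mathcal T$, with $q^{1/2}=\zeta^{1/2}e^{-\eps/2}$, and hence it contains all the $Y_i(k)$.

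Let $\mathcal R\subset\mathcal D$ be the ring of fractions which have a denominator in $\mathcal Z$ vanishing at none of the points $Y^m=e^{mx}$, $Z^m=e^{mp}$ with $x,p\in U$. The substitution $Y_i\mapsto\hat Y_i$, $Z_i\mapsto\hat Z_i$ gives a homomorphism $\mathcal R[[\eps]]\to\cA$. An element whose image is invertible is itself invertible. Indeed, it suffices to check this modulo $\eps$. There, the determinant over $\mathcal Z$ of left multiplication by the element specialises, at each of the above points, to the determinant of left multiplication by its image in $\cF$.

By induction on $k$, it follows that $Y_i(k)$ lies in $\mathcal R[[\eps]]$ and has image $\varphi^k(\hat Y_i)$. Theorem~\ref{period} now gives $\varphi^N(\hat Y_i)=\hat Y_i$. Taking $m$-th powers, we get $\varphi^N(e^{mx_i})=e^{mx_i}$.

Modulo $\eps$, this says that $x_i\circ\sigma^N=x_i$. Suppose that $\varphi^N(x_i)=x_i+\eps^kG+O(\eps^{k+1})$ with $k\geq1$. The element $\varphi^N(e^{mx_i})$ is the $*$-exponential of $m\varphi^N(x_i)$, so it equals $e^{mx_i}(1+m\eps^kG)+O(\eps^{k+1})$. Thus $G=0$, and $\varphi^N(x_i)=x_i$. Since $\varphi(p_i)=x_i$, the same holds for $p_i$.
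\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proof}

\subsection{The series $T$ is a twisted trace}
We first extend the brackets of Section~\ref{integral} to the whole algebra $\cA$.

\begin{lemma}
\label{trace}
There is a $\C[[\eps]]$-linear map $t:\cA\to\C[[\eps]]$ such that
\begin{equation}
\label{twisted}
t(G*G')=t\big(G'*\varphi(G)\big)\qquad\text{for all }G,G'\in\cA,
\end{equation}
and such that $t(G)=\sum_{s^m=1}\gamma(s)\br{G(s,\cdot)D(s,\cdot)}$ when $G$ depends only on $u$ and $x$.
\end{lemma}

\begin{proof}
We treat the two factors of $\cA$ separately. If a relation of the form~\eqref{twisted} holds for two elements $G$ and all $G'$, then it holds for their product. So it suffices to check it when $G$ is a generator.

\emph{The finite factor.} Let $w(n)=\sum_{s^m=1}\gamma(s)s^n$. This is the mean value of the function~\eqref{fourier} on $n+m\Z^r$. Let $\mathbf e_i$ be the $i$-th unit vector. We have $(A-1)C'=-K$ and $(C'K)_{ii}=2K_{ii}+d_i$. So the shift $n\mapsto n+C'\mathbf e_i$ multiplies the function~\eqref{fourier} by $\zeta^{-(Kn)_i-K_{ii}-d_i/2}$. This factor has period $m$ in $n$, hence
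\begin{equation}
\label{shift}
w(n+C'\mathbf e_i)=\zeta^{-(Kn)_i-K_{ii}-d_i/2}\,w(n).
\end{equation}

Define $t_\cF(v^eu^{e'})=w(e+e')$. Let $G'=v^eu^{e'}$ and $n=e+e'$. Then $t_\cF(v_iG')=t_\cF(G'u_i)$, and
\[
t_\cF(u_iG')=\zeta^{(Ke)_i}w(n+\mathbf e_i),\qquad
t_\cF\big(G'\psi_\cF(u_i)\big)=\zeta^{d_i/2-(Ke')_i}w(n+\mathbf e_i-C'\mathbf e_i).
\]
These two numbers are equal, by~\eqref{shift} applied to $n+\mathbf e_i-C'\mathbf e_i$. So $t_\cF$ satisfies~\eqref{twisted} with $\psi_\cF$ in place of $\varphi$.

\emph{The Moyal factor.} By~\eqref{sd}, the bracket vanishes on multiples of $z\cdot x$ for $z\in\ker K$. So it is defined on formal functions on $U$. We pass to Taylor series at the fixed point $(x^0,x^0)$, on which $\psi_\cW$ acts continuously. Every Taylor series is uniquely a convergent sum of terms $G_1(p)*G_2(x)$, where $G_1$ runs over the monomials in a system of linear coordinates on $U$ centred at $x^0$. Define
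\[
t_\cW\big(G_1(p)*G_2(x)\big)=\br{G_1G_2}.
\]
This is a continuous linear map.

Let $G'=G_1(p)*G_2(x)$. Then $t_\cW(p_i*G')=t_\cW(G'*x_i)$. Commuting $x_i$ past $G_1(p)$ and $p_i$ past $G_2(x)$, we find
\begin{align*}
t_\cW(x_i*G')&=\br{x_iG_1G_2-\eps G_2(K\partial G_1)_i},\\
t_\cW\big(G'*\psi_\cW(x_i)\big)&=\br{(I'x-x+KV')_iG_1G_2+\eps G_1(K\partial G_2)_i}.
\end{align*}
The difference is the $i$-th entry of $\br{(C'x-KV')G_1G_2-\eps K\partial(G_1G_2)}$. It vanishes, as we see by multiplying~\eqref{sd} by $C'$. By continuity, $t_\cW$ satisfies~\eqref{twisted} with $\psi_\cW$ in place of $\varphi$.

Now let $t_0=t_\cF\otimes t_\cW$ and $t(G)=t_0(G*D)$. Then
\[
t(G*G')=t_0\big(G'*D*\psi(G)\big)=t_0\big(G'*\varphi(G)*D\big)=t\big(G'*\varphi(G)\big).
\]
The formula for functions of $u$ and $x$ follows from the definitions.
\end{proof}

Let $H=H(u,x)\in\eps^{-1}\cA$ be given by~\eqref{defH}, and put
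\[
S=H+\varphi(H)+\cdots+\varphi^{N-1}(H).
\]
Taking $G'=1$ in~\eqref{twisted} shows that $t\circ\varphi=t$. Thus $T=t(1)$, and~\eqref{derivative} becomes
\begin{equation}
\label{average}
\Big(\eps\partial_\eps-\frac\Lambda\eps\Big)T=t(H)=\frac1N\,t(S).
\end{equation}

\subsection{The sum over a period is constant}
We extend $\cE$ to $\cA$ by
\[
\cE=\eps\partial_\eps+\tfrac12\big(x\cdot\partial_x+p\cdot\partial_p\big),
\]
acting trivially on $\cF$. It is a derivation, because the Moyal formula is homogeneous when $x$ and $p$ have degree $\frac12$ and $\eps$ has degree $1$.

\begin{lemma}
\label{constant}
The element $S$ does not depend on $x$ or $p$.
\end{lemma}

\begin{proof}
The derivation $\cE$ commutes with $\psi_\cF$ and with linear substitutions. The rest of $\varphi$ is conjugation by $\exp(V/\eps+\log D)$. The exponent commutes with its image under $\cE$, which is $H$. Therefore
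\[
\cE\varphi=\varphi\,\cE+\ad(H)\,\varphi,
\]
and by iteration
\[
\cE\varphi^N=\varphi^N\cE+\ad(S)\,\varphi^N.
\]
We apply this to $x_i$ and $p_i$. They are eigenvectors of $\cE$, and they are fixed by $\varphi^N$ by Lemma~\ref{finite}. We obtain $[S,x_i]=[S,p_i]=0$, that is, $K\partial_pS=K\partial_xS=0$. The columns of $K$ span $U$, so all the derivatives of $S$ vanish.
\end{proof}

\subsection{Computing the constant}
We evaluate $S$ at infinity. Let $x^+$ be the vector with entries $\max(x_i,0)$, and consider the piecewise linear homeomorphism
\[
\sigma_0(x,p)=(I'x-p+Kx^+,\,x)
\]
of $U\times U$. It does not depend on $\alpha$ or $\chi$. No column of $K$ is zero, so no coordinate $x_i$ vanishes identically on $U$. Hence the set where $x_i\circ\sigma_0^k$ vanishes is closed and nowhere dense.

We fix a point $z\in U\times U$ such that $x_i(\sigma_0^kz)\neq0$ for all $i$ and all $0\leq k<N$. Let $N_+$ be the number of pairs $(i,k)$ in this range with $x_i(\sigma_0^kz)>0$.

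\begin{lemma}
\label{value}
We have
\[
S=-N_+\Big(\frac{\pi^2}{6m^2\eps}+\frac{\eps}{24}\Big).
\]
\end{lemma}

\begin{proof}
Let $G\in\eps^{-1}\cA$ and let $\lambda$ be a scalar Laurent series in $\eps$. We say that $G$ tends to $\lambda$ along a sequence of points $z_n$ if every coefficient of $G-\lambda$, and every derivative of such a coefficient, tends to $0$ along $z_n$.

By Lemma~\ref{psi}, the derivatives of $V$ of order at least $2$ are bounded, and so are the coefficients of $D^{\pm1}$ and all their derivatives. By~\eqref{conjugation}, each coefficient of $\varphi(G)$ at a point is therefore a finite linear combination, with bounded coefficients, of derivatives of coefficients of $G$ at the image of this point under $\sigma$. The same holds for its derivatives. Since $\varphi$ fixes scalars, we conclude that if $G$ tends to $\lambda$ along $\sigma(z_n)$, then $\varphi(G)$ tends to $\lambda$ along $z_n$.

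The element $H$ is the sum over $i$ of
\[
\frac1\eps\Big(\frac{x_iV'(x_i)}2-V(x_i)\Big)+\sum_{l\geq0}\eps^l\Big(l\,g_l(u_i,x_i)+\frac{x_i}2\,g_l'(u_i,x_i)\Big).
\]
By Lemma~\ref{psi}, this tends to $0$ as $x_i\to-\infty$, and to $-\pi^2/(6m^2\eps)-\eps/24$ as $x_i\to+\infty$.

Now take $z_n=nz$. The difference $\sigma-\sigma_0$ is bounded, and $\sigma_0$ is Lipschitz and positively homogeneous. So $\sigma^k(z_n)=n\,\sigma_0^k(z)+O(1)$. Hence $x_i(\sigma^kz_n)$ tends to $+\infty$ for exactly $N_+$ pairs $(i,k)$, and to $-\infty$ for the others. Thus $S$ tends to the stated value along $z_n$, and we conclude by Lemma~\ref{constant}.
\end{proof}

\subsection{Final argument}
Put $c_+=N_+/N$. By~\eqref{saddle}, \eqref{average} and Lemma~\ref{value},
\begin{equation}
\label{ode}
\eps\,\frac{dT}{d\eps}=\Big(\frac{\pi^2(c-c_+)}{6m^2\eps}-\frac{c_+\eps}{24}\Big)T.
\end{equation}
When $\alpha=0$ we have $m=1$ and $g_0=0$, so $T(0)=\gamma(1,\dots,1)\kappa_0$. Here $\gamma(1,\dots,1)$ is the mean value of $\chi$. Taking $\chi=1$ and comparing the coefficients of $\eps^{-1}$ in~\eqref{ode}, we get $c_+=c$.

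The number $c_+$ does not depend on $\alpha$ or $\chi$. So in all cases~\eqref{ode} gives
\[
T(\eps)=T(0)\,e^{-c\eps/24}.
\]
By Lemma~\ref{expansion}, the function $e^{-\Lambda/\eps}f_\chi(\tau)-T(0)e^{-c\eps/24}$ has Gevrey expansion $0$, and is therefore $O(e^{-b/\eps})$. Multiplying by $q^{-c/24}$, we obtain Theorem~\ref{main} with $\kappa=\zeta^{-c/24}T(0)$. \qed

\subsection{Proof of Corollary~\ref{coeff}}
Let $\chi$ be the indicator function of $\nu$, whose mean value is $1/\det C'$. We saw after~\eqref{parity} that $n^TAn/2$ is constant modulo $1$ on $\nu$. Put $F(\eps)=F_\chi(i\eps/2\pi)$ and $\eps_0=\sqrt{\Lambda_1/k'}$. Then
\[
p_\nu(k)=\frac1{2\pi}\int_{-\pi}^{\pi}F(\eps_0+iy)\,e^{k'(\eps_0+iy)}\,dy.
\]

The function $R(\eps)=e^{-\Lambda_1/\eps}F(\eps)-\kappa_0/\det C'$ is $O(e^{-b/\eps})$ on the positive real axis, by Theorem~\ref{main}. It is $O(e^{B/|\eps|})$ in the sector $|\arg\eps|\leq\pi/4$, because $|F(\eps)|\leq F(\operatorname{Re}\eps)$. By the Phragm\'en-Lindel\"of principle, there is $\theta>0$ such that $R(\eps)=O(e^{-b/|\eps|})$ for $|\operatorname{Im}\eps|\leq\theta\operatorname{Re}\eps$. This controls the arc $|y|\leq\theta\eps_0$.

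Now let $\theta\eps_0\leq|y|\leq\pi$ and $q=e^{-\eps_0-iy}$. We have
\[
|1-q^j|^2=(1-|q|^j)^2+4|q|^j\sin^2(jy/2).
\]
Fix $\beta>0$. Then $|\sin(jy/2)|$ is bounded below for a positive proportion of the integers $j\leq\beta/\eps_0$, uniformly in $y$. Hence $|(q)_n|\geq e^{b/\eps_0}(|q|)_n$ for $n\geq\beta/\eps_0$. So the terms of $f_\chi$ in which some $n_i\geq\beta/\eps_0$ contribute $O(e^{(\Lambda_1-b)/\eps_0})$. If $\beta$ is small enough, Stirling's formula shows that the other terms contribute $O(e^{\Lambda_1/(2\eps_0)})$.

Thus, up to an error $O(e^{2\sqrt{\Lambda_1k'}-b\sqrt k})$, the number $p_\nu(k)$ equals
\[
\frac{\kappa_0}{\det C'}\cdot\frac1{2\pi i}\int_{\eps_0-i\theta\eps_0}^{\eps_0+i\theta\eps_0}e^{\Lambda_1/\eps+k'\eps}\,d\eps.
\]
We complete the segment to a loop around $0$ by the remaining arc of the circle $|\eps|=\eps_0\sqrt{1+\theta^2}$. On this arc, the real part of the exponent is at most $2\sqrt{\Lambda_1k'}-b\sqrt k$. The residue at $0$ is $\sqrt{\Lambda_1/k'}\,I_1(2\sqrt{\Lambda_1k'})$, and the corollary follows. \qed

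\section{Conclusion}
The periodicity of the system~\eqref{ysystem} forces all the power corrections in the dominant asymptotics of $F_\chi$ to vanish, at every root of unity. The proof is the same for all pairs, and it needs no product side and no character formula.

Conjecture~\ref{conj} itself is not settled here. Our argument sees only the saddle point given by the solution of~\eqref{nahm} in $(0,1)^r$. A full proof along these lines would have to control the exponentially smaller contributions as well.

The pairs of two tadpoles are also left aside. For them the supports of $I$ and $I'$ meet, so that~\eqref{ysystem} is no longer a quiver mutation and the references for Theorem~\ref{period} do not apply.

It would also be natural to try the method on the other periodic systems of~\cite{Mizuno21}, including those which are not simply laced.

\begin{thebibliography}{99}

\bibitem{Andrews}
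G.~E. Andrews, An analytic generalization of the Rogers-Ramanujan identities for odd moduli, \emph{Proc. Nat. Acad. Sci. USA} 71 (1974), 4082--4085.

\bibitem{BKP}
M.~Butorac, S.~Ko\v{z}i\'c and M.~Primc, Parafermionic bases of standard modules for affine Lie algebras, \emph{Math. Z.} 298 (2021), 1003--1032.

\bibitem{CGZ}
F.~Calegari, S.~Garoufalidis and D.~Zagier, Bloch groups, algebraic $K$-theory, units, and Nahm's conjecture, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56 (2023), 383--426.

\bibitem{CNV}
S.~Cecotti, A.~Neitzke and C.~Vafa, R-twisting and 4d/2d correspondences, arXiv:1006.3435.

\bibitem{Dousse}
J.~Dousse, A combinatorial proof and refinement of a partition identity of Siladi\'c, \emph{European J. Combin.} 39 (2014), 223--232.

\bibitem{FS}
B.~Feigin and A.~Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.

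\bibitem{FG}
V.~V. Fock and A.~B. Goncharov, Cluster ensembles, quantization and the dilogarithm, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 865--930.

\bibitem{FSz}
E.~Frenkel and A.~Szenes, Thermodynamic Bethe ansatz and dilogarithm identities I, \emph{Math. Res. Lett.} 2 (1995), 677--693.

\bibitem{GZ}
S.~Garoufalidis and D.~Zagier, Asymptotics of Nahm sums at roots of unity, \emph{Ramanujan J.} 55 (2021), 219--238.

\bibitem{KN}
R.~M. Kashaev and T.~Nakanishi, Classical and quantum dilogarithm identities, \emph{SIGMA} 7 (2011), paper 102.

\bibitem{KT}
A.~Kato and Y.~Terashima, Quiver mutation loops and partition $q$-series, \emph{Comm. Math. Phys.} 336 (2015), 811--830.

\bibitem{KKMM}
R.~Kedem, T.~R. Klassen, B.~M. McCoy and E.~Melzer, Fermionic quasi-particle representations for characters of $(G^{(1)})_1\times(G^{(1)})_1/(G^{(1)})_2$, \emph{Phys. Lett. B} 304 (1993), 263--270.

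\bibitem{Keller}
B.~Keller, The periodicity conjecture for pairs of Dynkin diagrams, \emph{Ann. of Math.} 177 (2013), 111--170.

\bibitem{Lee}
C.-H. Lee, Nahm's conjecture and $Y$-systems, \emph{Commun. Number Theory Phys.} 7 (2013), 1--14.

\bibitem{LW}
J.~Lepowsky and R.~L. Wilson, The structure of standard modules, I: Universal algebras and the Rogers-Ramanujan identities, \emph{Invent. Math.} 77 (1984), 199--290.

\bibitem{Mizuno21}
Y.~Mizuno, Difference equations arising from cluster algebras, \emph{J. Algebraic Combin.} 54 (2021), 295--351.

\bibitem{Mizuno26}
Y.~Mizuno, The three Kanade-Russell identities modulo nine, arXiv:2609.09653.

\bibitem{Nahm}
W.~Nahm, Conformal field theory and torsion elements of the Bloch group, in \emph{Frontiers in Number Theory, Physics, and Geometry II}, Springer, 2007, 67--132.

\bibitem{Nakanishi}
T.~Nakanishi, Dilogarithm identities for conformal field theories and cluster algebras: simply laced case, \emph{Nagoya Math. J.} 202 (2011), 23--43.

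\bibitem{Siladic}
I.~Siladi\'c, Twisted $\mathfrak{sl}(3,\C)^\sim$-modules and combinatorial identities, arXiv:math/0204042.

\bibitem{Sjostrand}
J.~Sj\"ostrand, Singularit\'es analytiques microlocales, \emph{Ast\'erisque} 95 (1982), 1--166.

\bibitem{VZ}
M.~Vlasenko and S.~Zwegers, Nahm's conjecture: asymptotic computations and counterexamples, \emph{Commun. Number Theory Phys.} 5 (2011), 617--642.

\bibitem{WP}
S.~O. Warnaar and P.~A. Pearce, Exceptional structure of the dilute $A_3$ model: $E_8$ and $E_7$ Rogers-Ramanujan identities, \emph{J. Phys. A} 27 (1994), L891--L897.

\bibitem{WZ}
S.~O. Warnaar and W.~Zudilin, Dedekind's $\eta$-function and Rogers-Ramanujan identities, \emph{Bull. Lond. Math. Soc.} 44 (2012), 1--11.

\bibitem{Xia}
E.~X.~W. Xia, The modulo 9 Kanade-Russell identities and their Nahm-sum duals, arXiv:2609.08816.

\bibitem{Zagier}
D.~Zagier, The dilogarithm function, in \emph{Frontiers in Number Theory, Physics, and Geometry II}, Springer, 2007, 3--65.

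\end{thebibliography}

\end{document}
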